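\documentclass[11pt]{amsart}
\usepackage[top=3cm, bottom=3cm, left=2.5cm, right=2.5cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rems}[thm]{\textbf{Remarks}}
\numberwithin{equation}{section}

\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Rp}{\mathbb{R}^{3}\backslash\{0\}}

\begin{document}

\title{Existence of homogeneous Euler flows by shooting from the equator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Abe (2023) used three minimax theorems to construct rotational axisymmetric $(-\alpha)$-homogeneous stationary Euler flows for every $\alpha\in\R\backslash[0,2]$. We give a short elementary proof of this result, with the same range of parameters and the same regularity. The equation for the angular profile is solved from the equator toward the pole. The number of zeros of the solution is unbounded as the initial height varies, and it can change only when the solution vanishes at the pole. This one argument covers both $\alpha>2$ and $\alpha<0$. It yields infinitely many flows, and for $2<\alpha<3$ one of them has the level set structure of a dipole.
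\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The subject of this paper is the stationary Euler system
\begin{equation}\label{euler}
\begin{aligned}
u\cdot\nabla u+\nabla p&=0,\\
\nabla\cdot u&=0.
\end{aligned}
\end{equation}
A solution is called $(-\alpha)$-\textit{homogeneous} if $u(\lambda x)=\lambda^{-\alpha}u(x)$ and $p(\lambda x)=\lambda^{-2\alpha}p(x)$ for all $\lambda>0$. For $\alpha>2$ we look for classical solutions in $\Rp$. For $\alpha<0$ we look for continuous distributional solutions in $\R^{3}$, with $u\cdot\nabla u$ read as $\nabla\cdot(u\otimes u)$.

For the Navier--Stokes equations, scaling singles out $\alpha=1$, and \v{S}ver\'ak \cite{Sverak} proved that the Landau solutions are the only nonzero $(-1)$-homogeneous solutions smooth in $\Rp$. For \eqref{euler} the exponent is free. Luo and Shvydkoy \cite{LS} studied the planar problem. In three dimensions, Shvydkoy \cite{Shv} excluded rotational axisymmetric solutions of class $C^{1}(\Rp)$ for $1\leq\alpha\leq2$ and of class $C^{2}(\Rp)$ for $0\leq\alpha<1$. He proved the same for Beltrami flows, with the second range enlarged to $\alpha<1$. Further rigidity theorems are given in \cite{Abe} and \cite{ASX}.

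The main theorem of Abe \cite{Abe} states that rotational axisymmetric solutions exist for all $\alpha\notin[0,2]$. Our aim is to prove it with only the basic theory of ordinary differential equations.

We write $(r,\phi,z)$ for cylindrical coordinates and $(\rho,\theta,\phi)$ for spherical coordinates, with unit vectors $e_r,e_\phi,e_z,e_\rho,e_\theta$, and we put $t=\cos\theta=z/\rho$. An axisymmetric field splits as $u=u^{P}+u^{\phi}e_{\phi}$ into its poloidal part and its swirl. The Bernoulli function is $p+|u|^{2}/2$.

\subsection{Statements of the main results}

Throughout Sections 1--3 we assume that
\begin{equation}\label{param}
\begin{aligned}
&\alpha\in\R\backslash[0,2],\quad C_1\leq0,\quad C_2\in\R,\quad (C_1,C_2)\neq(0,0),\\
&C_1=0\quad\text{if }-2\leq\alpha<0,
\end{aligned}
\end{equation}
and we set
\[
\beta=\alpha-2,\qquad \Pi(s)=C_1|s|^{2+4/\beta},\qquad \Gamma(s)=C_2\,s|s|^{1/\beta}.
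\]
An expression $s|s|^{\gamma}$ with $\gamma>-1$ is understood to vanish at $s=0$. A function $w$ on $[-1,1]$ defines an axisymmetric $(-\alpha)$-homogeneous pair $(u,p)$ by
\begin{equation}\label{ansatz}
\psi=\rho^{-\beta}w(t),\qquad u=\nabla\psi\times\nabla\phi+\Gamma(\psi)\nabla\phi,\qquad p=\Pi(\psi)-\tfrac12|u|^{2}.
\end{equation}

\begin{thm}\label{main}
For all $\alpha$, $C_1$, $C_2$ as in \eqref{param}, the system \eqref{euler} has infinitely many rotational solutions of the form \eqref{ansatz} with the following regularity.

\noindent
(i) If $\alpha>2$, then $u^{P},p\in C^{2}(\Rp)$ and $u^{\phi}e_{\phi}\in C^{1}(\Rp)$.

\noindent
(ii) If $\alpha<0$, then $u^{P},p\in C^{1}(\R^{3}\backslash\{r=0\})\cap C(\R^{3})$ and $u^{\phi}e_{\phi}\in C(\R^{3})$.

\noindent
(iii) If $\alpha<-2$ and $C_2=0$, then $(u,p)\in C^{1}(\Rp)\cap C(\R^{3})$.
\end{thm}

The irrotational axisymmetric flow with $\alpha=3$ is the dipole, whose stream function is $\psi_0=\sin^{2}\theta/(2\rho)$. Each level set $\{\psi_0=C\}$, $C>0$, together with the origin is a Jordan curve in the $(z,r)$-half plane.

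\begin{thm}\label{dipole}
For $2<\alpha<3$ and all $C_1$, $C_2$ as in \eqref{param}, one of the solutions in Theorem \ref{main} satisfies $\psi=\psi_0\circ\Phi$ for a homeomorphism $\Phi$ of the closed $(z,r)$-half plane that fixes the origin. In particular, the level sets of $\psi$ and $\psi_0$ are homeomorphic.
\end{thm}

\begin{rems}
(i) The conditions \eqref{param} are exactly those of \cite[(4.1)]{Abe}. The choice $C_1=0$ gives Beltrami flows, with zero Bernoulli function, for $\alpha>2$ and $\alpha<0$. The choice $C_2=0$ gives flows without swirl for $|\alpha|>2$. Any choice with $C_1<0$ gives a nonconstant Bernoulli function for $|\alpha|>2$. These three cases are parts (iii) and (iv) of Theorems 1.1, 1.4, and 1.5 of \cite{Abe}, respectively. Theorem \ref{dipole} gives \cite[Theorem 1.10]{Abe}.

\noindent
(ii) One solution for each $(\alpha,C_1,C_2)$ is asserted in \cite{Abe}. The infinite multiplicity is a by-product of our proof.

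\noindent
(iii) The rigidity theorems of \cite{Shv} and \cite{Abe} are independent of the existence theorem. We neither use nor reprove them.
\end{rems}

\subsection{Background to the profile equation}

The ansatz \eqref{ansatz} reduces \eqref{euler} to the singular Dirichlet problem
\begin{equation}\label{bvp}
\begin{aligned}
-w''&=f(t,w):=\frac{\beta(\beta+1)w+c_2w|w|^{2/\beta}}{1-t^{2}}+c_1w|w|^{4/\beta},\quad -1<t<1,\\
w(\pm1)&=0,
\end{aligned}
\end{equation}
where $c_1=-C_1(2+4/\beta)\geq0$ and $c_2=C_2^{2}(1+1/\beta)\geq0$. Terms with a zero coefficient are omitted. The reduction is due to Low and Lou \cite{LL} for $c_1=0$, to Shvydkoy \cite{Shv} for $c_2=0$, and to Abe \cite{Abe} in general. For $c_1=0$ and $\beta>0$, the problem models force-free magnetic fields around stars. In that literature it is solved numerically, commonly by shooting between the equator and the pole; see, e.g., \cite{TLK}, \cite{Tong}.

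The only previous proof of the full existence theorem that we know is the variational one in \cite{Abe}; the same scheme is applied to the Boussinesq equations in \cite{AGJ}. It develops the spectral theory of the singular linear part of \eqref{bvp}, finds the sign of the first eigenvalue by passing to $\mathbb{S}^{4}$, and verifies the Palais--Smale condition. It then uses the mountain pass theorem for $0<\beta<1$, the linking theorem for $\beta\geq1$, and the saddle point theorem for $\beta<-2$.

We use instead an energy and a phase angle in the sense of Pr\"ufer \cite{Prufer}. This is a classical method for superlinear radial problems; see Castro and Kurepa \cite{CK} and, for zero counting, McLeod, Troy, and Weissler \cite{MTW}. Fern\'andez and Petean \cite{FP} used shooting from both singular endpoints for the Yamabe equation on the sphere. Our contribution is to arrange the method so that the singular endpoints of \eqref{bvp} and its superlinear and sublinear ranges are all handled by one estimate.

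\subsection{Ideas of the proof}

We start at the regular point $t=0$ with $w(0)=a>0$ and $w'(0)=0$. The energy $E$ of the solution satisfies
\[
E(0)\leq E(t)\leq\frac{E(0)}{1-t^{2}}.
\]
By the upper bound, $w$ is continuous up to $t=1$, jointly in $t$ and $a$. By the lower bound, its interior zeros are simple. Hence the number of zeros can change only when $w(1)=0$. The two bounds together show that $w$ oscillates with frequency at least a constant times $\sqrt{E(0)}/a$. This quantity diverges as $a^{1/\beta}\to\infty$, whatever the sign of $\beta$. So $w(1)=0$ for infinitely many $a$, and even reflection gives solutions of \eqref{bvp}.

For the regularity of the flow we keep the variable $t=z/\rho$, which, unlike $\theta$, is smooth across the axis. The only results we quote are the Arzel\`a--Ascoli theorem and the following facts \cite[Chapter II]{Hartman}. If $g$ is continuous on an open set, then the initial value problem for $y'=g(t,y)$ has a solution, which can be continued until its graph leaves every compact subset (Peano). The solution is unique if $g$ is also locally Lipschitz in $y$ (Picard--Lindel\"of).

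\subsection{Organization of the paper}

Section 2 solves \eqref{bvp}. Section 3 turns the profiles into Euler flows and proves Theorems \ref{main} and \ref{dipole}. Appendix A obtains the planar existence results of \cite{Abe} from the same argument.

\section{The existence of profiles}

This section proves the following form of \cite[Theorem 3.1]{Abe}. We first solve the initial value problem at the equator and then count zeros.

\begin{thm}\label{ode}
The problem \eqref{bvp} has infinitely many even solutions $w\in C^{2}(-1,1)\cap C^{1}[-1,1]$ such that $w(0)>0$ and all zeros in $(-1,1)$ are simple. If $0<\beta<1$, one of them is positive in $(-1,1)$.
\end{thm}

\subsection{The initial value problem}

We have $f=\partial_sF$ for the potential
\[
F(t,s)=\frac{\beta(\beta+1)s^{2}+C_2^{2}|s|^{2+2/\beta}}{2(1-t^{2})}+|C_1||s|^{2+4/\beta}.
\]
By \eqref{param}, $\beta(\beta+1)>0$ and every power of $|s|$ present in $F$ has exponent greater than $1$. Thus $f$ is continuous on $(-1,1)\times\R$, and for $0\leq t<1$,
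\begin{equation}\label{F}
0\leq\partial_tF\leq\frac{2t}{1-t^{2}}F,\qquad sf\geq F,\qquad F(0,s)\geq\frac{|s|}{a}F(0,a)>0\quad(|s|\geq a>0).
\end{equation}

\begin{prop}\label{ivp}
For each $a>0$, the problem
\begin{equation}\label{cauchy}
-w''=f(t,w),\qquad w(0)=a,\quad w'(0)=0,
\end{equation}
has a unique solution $w=w_a\in C^{2}[0,1)\cap C[0,1]$. Its zeros in $[0,1)$ are simple, and
\begin{equation}\label{energy}
F(0,a)\leq E(t):=\tfrac12w'(t)^{2}+F(t,w(t))\leq\frac{F(0,a)}{1-t^{2}},\quad 0\leq t<1.
\end{equation}
If $a_n\to a$, then $w_{a_n}\to w_a$ uniformly on $[0,1]$ and $w_{a_n}'\to w_a'$ locally uniformly on $[0,1)$.
\end{prop}

\begin{proof}
Let $w$ be any solution given by Peano's theorem. Since $E'=\partial_tF(t,w)$, the first property in \eqref{F} shows that $E$ is nondecreasing and $(1-t^{2})E$ is nonincreasing. This gives \eqref{energy} as long as $w$ exists. In particular,
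\begin{equation}\label{slope}
|w'(t)|\leq\sqrt{2F(0,a)}\,(1-t^{2})^{-1/2}.
\end{equation}
The right-hand side is locally bounded and integrable on $[0,1)$. So $w$ continues to $[0,1)$ and has a limit at $t=1$. At a zero of $w$ in $[0,1)$ we have $w'^{2}=2E>0$.

Uniqueness is a local question. Near a point where $w\neq0$, the Picard--Lindel\"of theorem applies directly. Near a zero, $w$ has a $C^{2}$ inverse $t=T(s)$, which solves
\[
T''=f(T,s)\,(T')^{3}.
\]
The right-hand side is continuous and is locally Lipschitz in $(T,T')$, so the same theorem determines $T$, and hence $w$.

Let $a_n\to a$. By \eqref{slope} and the Arzel\`a--Ascoli theorem, every subsequence of $\{w_{a_n}\}$ has a further subsequence converging uniformly on $[0,1]$. Since $w_{a_n}'(t)=-\int_0^{t}f(\sigma,w_{a_n}(\sigma))\dd\sigma$, its derivatives converge locally uniformly on $[0,1)$, and its limit solves \eqref{cauchy}. By uniqueness the limit is $w_a$.
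\end{proof}

\subsection{The number of zeros}

Let $N(a)\in\{0,1,\dots,\infty\}$ be the number of zeros of $w_a$ in $[0,1]$.

\begin{prop}\label{osc}
$N(a)\to\infty$ as $a^{1/\beta}\to\infty$.
\end{prop}

\begin{proof}
Put $\kappa=\sqrt{F(0,a)}/a$. Then $\kappa^{2}\geq\frac12C_2^{2}a^{2/\beta}+|C_1|a^{4/\beta}\to\infty$. Since $w=w_a$ and $w'$ have no common zero, there are $C^{1}$ functions $R>0$ and $\Theta$ with
\[
\kappa w=R\cos\Theta,\qquad w'=-R\sin\Theta,\qquad \Theta(0)=0.
\]
On $[0,1/2]$ we have $F(0,w)\leq E\leq2F(0,a)$, and so $|w|\leq2a$ by \eqref{F}. On this interval, \eqref{F} and \eqref{energy} therefore give
\[
R^{2}=\kappa^{2}w^{2}+w'^{2}\leq8F(0,a),\qquad
R^{2}\Theta'=\kappa\big(w'^{2}+wf(t,w)\big)\geq\kappa E\geq\kappa F(0,a).
\]
Hence $\Theta(1/2)\geq\kappa/16\to\infty$, and $w$ vanishes whenever $\Theta\in\pi/2+\pi\mathbb{Z}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ode}]
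Suppose that $w_a(1)\neq0$. Then the zeros of $w_a$ lie in a compact subset of $(0,1)$ and are simple, so $N(a)<\infty$. By Proposition \ref{ivp}, for $b$ close to $a$ the function $w_b$ has exactly one zero near each of them and no other zero in $[0,1]$. Thus $N$ is finite and constant near $a$.

If $w_a(1)$ had no zero in an interval $\{a>0\mid a^{1/\beta}>M\}$, then $N$ would be a finite constant there, contrary to Proposition \ref{osc}. As $M$ is arbitrary, $w_a(1)=0$ for infinitely many $a$.

For any such $a$, \eqref{slope} gives $|w_a|\leq C(1-t)^{1/2}$. The equation then gives $|w_a''|\leq C(1-t)^{\gamma-1}$ for some $\gamma>0$, so $w_a\in C^{1}[0,1]$. Since $f$ is even in $t$ and $w_a'(0)=0$, the even extension of $w_a$ solves \eqref{bvp}.

Now let $0<\beta<1$. The set $S=\{a>0\mid w_a>0\text{ on }[0,1]\}$ is open by Proposition \ref{ivp} and bounded by Proposition \ref{osc}. It contains all small $a$. Indeed, suppose that $w=w_a$ has a first zero $\tau\in(0,1]$. On $[0,\tau]$, $w$ is concave and $0\leq w\leq a$. We integrate by parts twice, using \eqref{slope} for the boundary term if $\tau=1$, and obtain
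\[
2\int_0^{\tau}w\dd t=\int_0^{\tau}(\tau^{2}-t^{2})f(t,w)\dd t
\leq\big(\beta(\beta+1)+c_2a^{2/\beta}+c_1a^{4/\beta}\big)\int_0^{\tau}w\dd t.
\]
This is impossible for small $a$, because $\beta(\beta+1)<2$.

Take $a=\sup S$. Then $w_a\geq0$ by continuity, and $w_a$ has a zero because $a\notin S$. A zero in $(0,1)$ would not be simple. Hence $w_a>0$ on $[0,1)$ and $w_a(1)=0$.
\end{proof}

\section{The existence of homogeneous flows}

We fix a solution $w$ from Theorem \ref{ode} and define $(u,p)$ by \eqref{ansatz}. We check first the regularity and then the Euler equations.

\subsection{Regularity across the axis}

The functions $t$, $e_\rho$, and $y=e_z\times e_\rho=\sin\theta\,e_\phi$ are smooth in $\Rp$. Put $h=w/(1-t^{2})$. From $\nabla\psi=-\rho^{-\beta-1}(\beta we_\rho+w'\sin\theta\,e_\theta)$, $\nabla\phi=e_\phi/r$, and $\sin\theta\,e_\theta=te_\rho-e_z$, we find
\begin{equation}\label{rep}
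\begin{aligned}
u^{P}&=\rho^{-\alpha}\big(\beta h(t)(te_\rho-e_z)-w'(t)e_\rho\big),\\
u^{\phi}e_\phi&=C_2\,\rho^{-\alpha}\,h|h|^{1/\beta}\,y|y|^{2/\beta},\\
p&=C_1|\psi|^{2+4/\beta}-\tfrac12|u^{P}|^{2}-\tfrac12C_2^{2}\rho^{-2\alpha}|h|^{2+2/\beta}|y|^{2+4/\beta}.
\end{aligned}
\end{equation}

\begin{lem}\label{quot}
Let $v\in C^{k}[-1,1]$, $k\in\{1,2\}$, and $v(\pm1)=0$. Then $q=v/(1-t^{2})$ belongs to $C^{k-1}[-1,1]$. If $k=2$, then $Q(x)=q(z/\rho)$ belongs to $C^{2}(\Rp)$.
\end{lem}

\begin{proof}
The first claim follows from $q(t)=-(1+t)^{-1}\int_0^{1}v'(1+\sigma(t-1))\dd\sigma$ and the analogous formula at $t=-1$. Let $k=2$, so that $Q\in C^{1}(\Rp)$. The function $(1-t^{2})q''=v''+4tq'+2q$ has limits at $t=\pm1$. They are zero, since otherwise $q'$ would be unbounded. Off the axis,
\[
\nabla^{2}Q=q'\,\nabla^{2}t+q''\,\nabla t\otimes\nabla t,\qquad |\nabla t|^{2}=(1-t^{2})/\rho^{2}.
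\]
So $\nabla^{2}Q$ extends continuously to $\Rp$. The fundamental theorem of calculus for $\nabla Q$ then passes by continuity from segments missing the axis to all segments in $\Rp$, and $Q\in C^{2}(\Rp)$.
\end{proof}

\begin{prop}\label{reg}
The pair $(u,p)$ has the regularity (i)--(iii) of Theorem \ref{main}.
\end{prop}

\begin{proof}
By Theorem \ref{ode} and Lemma \ref{quot}, $h,w'\in C[-1,1]\cap C^{1}(-1,1)$. Also $1+1/\beta$ and $1+2/\beta$ are positive. So the three functions in \eqref{rep} are continuous in $\Rp$, and for $\alpha<0$ they tend to zero at the origin. Since $2+2/\beta>1$, and $2+4/\beta>1$ when $C_1\neq0$, both $u^{P}$ and $p$ are $C^{1}$ for $r>0$. This proves (ii).

In cases (i) and (iii), the right-hand side of
\[
-w''=\big(\beta(\beta+1)+c_2|w|^{2/\beta}\big)h+c_1w|w|^{4/\beta}
\]
is continuous on $[-1,1]$. Hence $w\in C^{2}[-1,1]$ and $h,w'\in C^{1}[-1,1]$, and \eqref{rep} gives (iii).

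In case (i) we have $\beta>0$, so $(1-t^{2})f(t,s)$ is $C^{1}$ on $[-1,1]\times\R$. The function $v=(1-t^{2})w'$ satisfies $v'=-2tw'-(1-t^{2})f(t,w)$ and thus lies in $C^{2}[-1,1]$. Lemma \ref{quot}, applied to $w$ and to $v$, shows that $h(z/\rho)$ and $w'(z/\rho)$ are $C^{2}$ in $\Rp$. Therefore so is $u^{P}$. The powers in the second line of \eqref{rep} have degree greater than $1$, and those of $|\psi|$, $|h|$, $|y|$ in the third line have degree greater than $2$. This proves (i).
\end{proof}

\subsection{Classical and distributional solutions}

\begin{proof}[Proof of Theorem \ref{main}]
Different profiles give different fields by \eqref{rep}. In view of Proposition \ref{reg}, it remains to show that $(u,p)$ is a rotational solution of \eqref{euler}.

The zeros of $w$ in $(-1,1)$ are isolated, so the open set $U=\{r>0,\ \psi\neq0\}$ has full measure. In $U$ the pair $(u,p)$ is $C^{1}$, $\nabla\cdot u=0$, and
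\[
\nabla\times u=\Gamma'(\psi)\nabla\psi\times\nabla\phi-(L\psi)\nabla\phi,\qquad
L=\partial_z^{2}+\partial_r^{2}-\frac1r\partial_r=\partial_\rho^{2}+\frac{1-t^{2}}{\rho^{2}}\partial_t^{2}.
\]
The equation \eqref{bvp} gives the Grad--Shafranov equation
\begin{align*}
-L\psi&=-\rho^{-\beta-2}\big(\beta(\beta+1)w+(1-t^{2})w''\big)\\
&=c_2\psi|\psi|^{2/\beta}+c_1r^{2}\psi|\psi|^{4/\beta}=\Gamma(\psi)\Gamma'(\psi)-r^{2}\Pi'(\psi).
\end{align*}
In particular $L\psi\neq0$ in $U$, so $u$ is rotational. Since $(\nabla\psi\times\nabla\phi)\times\nabla\phi=-\nabla\psi/r^{2}$,
\[
u\cdot\nabla u+\nabla p=(\nabla\times u)\times u+\nabla\Pi(\psi)
=\Big(\Pi'(\psi)-\frac{\Gamma(\psi)\Gamma'(\psi)+L\psi}{r^{2}}\Big)\nabla\psi=0\quad\text{in }U.
\]
For $\alpha>2$, \eqref{euler} extends to $\Rp$ by continuity.

Let $\alpha<0$. The function $w|w|^{1/\beta}$ is locally absolutely continuous in $(-1,1)$, because the zeros of $w$ are simple and $1/\beta>-1$. Hence the continuous functions $u$, $u\otimes u$, and $p$ belong to $W^{1,1}_{\mathrm{loc}}(\{r>0\})$. Since \eqref{euler} holds almost everywhere, it holds in $\{r>0\}$ in the sense of distributions. Finally, multiply a test function on $\R^{3}$ by $\eta(r/\varepsilon)$, where $\eta$ is smooth, vanishes near $0$, and equals $1$ on $[1,\infty)$. As $u$ and $p$ are locally bounded, this changes the integrands of the weak formulation by $O(\varepsilon^{-1})$ on a set of measure $O(\varepsilon^{2})$. Letting $\varepsilon\to0$ gives \eqref{euler} in $\R^{3}$.
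\end{proof}

\begin{proof}[Proof of Theorem \ref{dipole}]
Take the positive profile in Theorem \ref{ode}. It is concave, so $w(t)\geq w(0)(1-|t|)$ and the continuous function $h$ is positive on $[-1,1]$. In polar coordinates, the map
\[
\Phi(\rho,\theta)=\Big(\frac{\rho^{\beta}}{2h(\cos\theta)},\ \theta\Big)
\]
is therefore a homeomorphism of the closed half plane that fixes the origin. It satisfies $\psi_0\circ\Phi=\rho^{-\beta}h\sin^{2}\theta=\psi$.
\end{proof}

\appendix

\section{The existence of reflection symmetric planar flows}

This appendix is not needed for the main theorem. It recovers Theorems 1.7 (iii), (iv), 1.8, and B.1 of \cite{Abe}. The profile equation is now the autonomous Hamiltonian equation studied in \cite{LS}. A flow $u=u^{H}+u^{3}e_z$ independent of $z$, with $u^{H}=(u^{1},u^{2},0)$, is called reflection symmetric if $u^{1}$ is even and $u^{2},u^{3}$ are odd in $x_2$.

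\begin{thm}
Let $|\alpha|>1$, $\beta=\alpha-1$, and $C_2^{2}>2C_1$. Then \eqref{euler} has a rotational reflection symmetric solution
\[
\psi=r^{-\beta}w(\phi),\qquad u=\nabla\psi\times e_z+C_2\psi|\psi|^{1/\beta}e_z,\qquad p=C_1|\psi|^{2+2/\beta}-\tfrac12|u|^{2},
\]
with $r^{2\alpha}p$ constant. For $\alpha>1$ it is classical in $\R^{2}\backslash\{0\}$, with $u^{H}\in C^{2}$ and $u^{3}\in C^{1}$ there. For $\alpha<-1$ it is a distributional solution in $\R^{2}$, with $u\in C(\R^{2})$ and $u^{H}\in C^{1}(\R^{2}\backslash\{0\})$. For $1<\alpha<2$, the level sets of $\psi$ can be taken homeomorphic to those of $\sin\phi/r$.
\end{thm}

\begin{proof}
Put $G(s)=(C_2^{2}/2-C_1)|s|^{2+2/\beta}$ and consider $-w''=\beta^{2}w+G'(w)$. In the variable $t=2\phi/\pi-1$, the potential is $F=(\pi/2)^{2}(\beta^{2}s^{2}/2+G(s))$. It satisfies \eqref{F}, and $F(0,a)/a^{2}\to\infty$ as $a^{1/\beta}\to\infty$. The argument of Section 2 thus gives a nonzero solution with $w(0)=w(\pi)=0$. For $0<\beta<1$ it gives a positive one: with the multiplier $\cos(\pi t/(2\tau))$ in place of $\tau^{2}-t^{2}$, a first zero $\tau\leq1$ forces $1\leq\beta^{2}+Ca^{2/\beta}$, which fails for small $a$.

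The odd $2\pi$-periodic extension of $w$ is a $C^{2}$ solution, and it is $C^{3}$ if $\beta>0$. This gives the symmetry and the regularity of $u$. The energy $E=(w'^{2}+\beta^{2}w^{2})/2+G(w)$ is a positive constant, so the zeros of $w$ are simple and $p=-|u^{H}|^{2}/2-G(\psi)=-Er^{-2\alpha}$. The vorticity of $u^{H}$ is $-\Delta\psi=G'(\psi)\not\equiv0$. Where $\psi\neq0$ we have $\nabla\cdot u=0$ and
\[
u^{H}\cdot\nabla u^{H}=\tfrac12\nabla|u^{H}|^{2}-\Delta\psi\,\nabla\psi=-\nabla p,\qquad u^{H}\cdot\nabla u^{3}=0.
\]
These equations extend as in the proof of Theorem \ref{main}. If $0<\beta<1$ and $w>0$ in $(0,\pi)$, then $\sin\phi/w(\phi)$ extends to a positive continuous function on the circle. The homeomorphism $(r,\phi)\mapsto(r^{\beta}\sin\phi/w(\phi),\phi)$ carries the level sets of $\psi$ to those of $\sin\phi/r$.
\end{proof}

\end{document}
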